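\documentclass[letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Set-up}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
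\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fC}{\mathfrak C}
\newcommand{\Kb}{\overline K}
\newcommand{\Vb}{\overline V}

\begin{document}

\title[Boundedness of smooth families via heights]
{Boundedness of families of non-canonically polarized manifolds via heights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Families of manifolds, boundedness, heights over function fields}
\subjclass[2020]{14D06, 14D22, 14E05, 14J10}

\begin{abstract}
We give a short proof of the theorem of Ascher and Taji that smooth polarized
families with semi-ample canonical bundle and fixed Hilbert polynomial over a
fixed base are bounded. The proof uses neither coarse moduli spaces nor stacks,
and needs no hypothesis on the variation. A fixed power of the polarization is
bounded up to numerical equivalence. An example shows that the polarizations
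cannot in general be bounded as line bundles.
\end{abstract}

\maketitle

\section{Introduction and main results}

Parshin \cite{Par68} and Arakelov \cite{Ara71} proved that a given curve carries
only finitely many non-isotrivial smooth families of curves of a given genus
$g\geq2$. In higher dimension such families can deform, and one asks instead
whether they are parametrized by a scheme of finite type. For canonically
polarized fibers the answer is yes, by Bedulev--Viehweg \cite{BV00} and
Kov\'acs--Lieblich \cite{KL10}. Ascher and Taji \cite{AT24} treated families of
maximal variation whose fibers have semi-ample canonical bundle. The purpose of
this article is to give a simpler proof of their theorem, in the following form.

\begin{theorem}\label{thm:main}
Let $V$ be a smooth quasi-projective complex variety and $h\in\bQ[x]$. Let $\fC$
be the set of pairs $(f\colon U\to V,L)$, where $f$ is smooth and projective,
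its fibers are connected and have semi-ample canonical bundle, and $L$ is an
$f$-ample line bundle with Hilbert polynomial $h$.

There are a scheme $W$ of finite type, a smooth projective morphism
$\cU\to W\times V$, a line bundle $\cN$ on $\cU$ and an integer $a>0$ with the
following property. For every $(f,L)\in\fC$ there are a closed point $w\in W$
and a $V$-isomorphism $U\simeq\cU_w$ under which $L^a$ and $\cN_w$ are
numerically equivalent on each fiber of $f$.
\end{theorem}

Here the subscript $w$ denotes restriction over $\{w\}\times V$. In particular
$\fC$ is bounded in the sense of \cite[Def.~1.2]{AT24}. In \cite{AT24} one fixes
the polynomial $\overline h(\alpha,\beta)=\chi(\omega^\alpha\otimes L^\beta)$ of
the fibers, and this fixes $h$. Thus Theorem~\ref{thm:main} gives
\cite[Thms.~1.1 and~1.3]{AT24} in that sense, without their assumptions of
non-isotriviality and maximal variation.

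A finer notion of boundedness is also used in \cite{AT24}.

\begin{definition}[{cf.~\cite[Def.~3.7]{AT24}}]\label{def:pol}
A subset of $\fC$ is \emph{bounded with its polarizations} if there are a
morphism $\cY\to W\times V$ of finite type schemes and a line bundle
$\mathcal L$ on $\cY$ such that each member $(U,L)$ is $V$-isomorphic to some
$(\cY_w,\mathcal L_w)$, up to twisting $L$ by a line bundle from $V$.
\end{definition}

The theorems of \cite{AT24} are asserted for this notion too. In that form they
are false, as the first part of the next result shows, so numerical equivalence
cannot be replaced by isomorphism in Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:pol}
\leavevmode
\begin{enumerate}
\item There is a non-isotrivial smooth family of canonically polarized surfaces
over a projective curve, with a sequence of polarizations having the same
$\overline h$, such that the resulting set of pairs is not bounded with its
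polarizations.
\item The set of members of $\fC$ whose fibers $F$ satisfy
$\dim\Aut^0(F)=h^1(F,\cO_F)$ is bounded with its polarizations.
\end{enumerate}
\end{theorem}

The condition in (2) holds, for example, if $h^1(F,\cO_F)=0$ or if $\omega_F$ is
torsion.

\subsection{Background and an outline of the proof}
The proofs in \cite{KL10} and \cite{AT24} first bound maps from $V$ to a coarse
moduli space, and then lift these maps to a compactified Deligne--Mumford stack.
In the semi-ample case Viehweg's moduli space of polarized manifolds
\cite{Vie95} does not compute the variation. For this reason \cite{AT24} also
passes through a Hilbert functor of doubly embedded schemes and a moduli space
of good minimal models with a modified polarization. The recent work of Shentu
\cite{She26} likewise builds on \cite{KL10}. It concerns stable minimal models,
for which a polarizing divisor is part of the data and an admissibility
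condition is imposed.

We work instead with the generic fiber $U_K$, where $K=\bC(V)$, and with heights
of points on Hilbert schemes. There are three steps.
\begin{enumerate}
\item \emph{(The geometric generic fiber.)} We cut out of a Hilbert scheme a
subset $T$ in which each fiber, with the numerical class of its polarization,
occurs finitely many times. The point of $T(\Kb)$ representing $U_{\Kb}$ has
bounded height.
\item \emph{(The generic fiber.)} We single out finitely many \emph{rigid}
isomorphisms from $U_{\Kb}$ to fibers over $T$. They are defined over extensions
of $K$ with bounded degree and ramification. An explicit norm form then embeds
$U_K$ in a projective space, with Hilbert point of bounded height.
\item \emph{(The family.)} We recover $U$ from any smooth model of $U_K$ by
means of pluricanonical forms with poles on a hyperplane section. This
construction works with parameters.
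\end{enumerate}

Step (1) uses three positivity and reduction theorems, stated in
Section~\ref{sec:bound}: weak semistable reduction, Kawamata's theorem, and the
Arakelov inequality. They are combined as in \cite[Lem.~4.3]{AT24}; see also
\cite[\S6]{VZ02}. Viehweg's fiber product trick \cite{Vie83} lets us do without
locally stable reduction. The main simplification lies elsewhere. The elementary
Lemmas~\ref{lem:slice} and~\ref{lem:var} replace the moduli spaces. Steps (2)
and (3) replace the compactification of stacks and the theorem of
Kov\'acs--Lieblich, so the canonically polarized case is reproved along the way.

Several of the devices are classical. Polarizations are taken up to numerical
equivalence in \cite[\S7.6]{Vie95}. The proof of Lemma~\ref{lem:slice} is the
Lascar--Pillay argument for weak elimination of imaginaries. Step (2) is modeled
on the theorems of Chevalley--Weil and Hermite and on Chow coordinates. Step (3)
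is a variant of the usual proof that canonical models of pairs are unique.

\subsection{Structure of the paper}
Section~\ref{sec:param} introduces rigid isomorphisms and the set $T$.
Section~\ref{sec:heights} proves three standard lemmas on heights. Step (1) is
carried out in Section~\ref{sec:bound}, and Steps (2) and (3) in
Section~\ref{sec:proof}. Theorem~\ref{thm:pol}, which is not needed for
Theorem~\ref{thm:main}, is proved in the appendix.

\section{Rigid isomorphisms, a parameter space and variation}\label{sec:param}

Varieties are irreducible, and $\equiv$ denotes numerical equivalence. We use
freely the constructibility theorems of \cite[\S9]{EGA}. In particular, for a map
of constructible sets defined over $\bC$ with finite fibers, the cardinality of
the fibers is bounded. Such a bound, like surjectivity, persists over every
algebraically closed extension of $\bC$.

\begin{setup}\label{setup}
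Let $n=\deg h$, which we may assume positive. By Matsusaka's theorem
\cite{Mat72}, a power of $L$ depending only on $h$ is very ample on all fibers.
We replace every $L$ by one fixed power, and change $h$ and $\fC$ accordingly,
so that
\[
L=L_0^{\,n+2}\quad\text{with $L_0$ very ample on all fibers.}
\]
Let $\delta$ be the top self-intersection number of $L$ on a fiber. By generic
projection, every geometric fiber embeds in $\bP^N$, $N=2n+1$, with $\cO(1)$
restricting to $L$.

In the reduced Hilbert scheme of $\bP^N$ with polynomial $h$, let $H$ be the
locus of smooth connected subvarieties with semi-ample canonical bundle. This
locus is open. Indeed, plurigenera are locally constant in smooth projective
families \cite{Siu02}, so pluricanonical forms on a fiber extend to a
neighborhood. Let $X\subset\bP^N\times H$ be the universal family and
$A=\cO_X(1)$. This family proves Theorem~\ref{thm:main} if $V$ is a point, so we
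assume $d=\dim V>0$.
\end{setup}

\subsection{Rigid isomorphisms}
Let $F$ be a geometric fiber of $X$ and $B=\Aut^0(F)$. Since $F$ is not
uniruled, $B$ contains neither $\mathbb G_a$ nor $\mathbb G_m$, and so it is an
abelian variety. For $x\in F$ the orbit map $o_x\colon B\to F$ is finite. Indeed,
the identity component of the stabilizer is an abelian variety, so it acts
trivially on each vector space $\cO_{F,x}/\mathfrak m_x^k$, and hence on $F$.

Let $\Pic^\tau(F)$ be the proper algebraic group of numerically trivial line
bundles, and define
\[
\rho_F\colon\Pic^\tau(F)\longrightarrow\Pic^0(B),\qquad M\longmapsto o_x^*M .
\]
This does not depend on $x$, because a connected family of homomorphisms from a
proper group to an abelian variety is constant.

\begin{definition}
Let $L$ and $L'$ be ample line bundles on two such varieties $F$ and $F'$. An
isomorphism $\phi\colon F\to F'$ is \emph{numerical} if $\phi^*L'\equiv L$. It is
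\emph{rigid} if moreover $\phi^*L'\otimes L^{-1}\in\ker\rho_F$.
\end{definition}

The subgroup $\ker\rho_F$ is intrinsic to $F$. Hence composites, inverses and
Galois conjugates of rigid isomorphisms are rigid.

\begin{lemma}\label{lem:rigid}
The numerical isomorphisms $(X_s,A)\to(X_t,A)$ are the points of a scheme $I$ of
finite type over $H\times H$. The rigid ones form a constructible subset, which
meets every non-empty fiber of $I\to H\times H$ in a non-empty finite set.
\end{lemma}

\begin{proof}
The graph of a numerical isomorphism has Hilbert polynomial $h(2x)$ with respect
to $A\boxtimes A$. Numerical triviality is an open and closed condition in smooth
projective families. So $I$ is open in a relative Hilbert scheme of finite type.

Over the strata of a suitable finite stratification of $H$, the groups
$\Aut^0(X_s)$ form abelian schemes. Rigidity then says that a line bundle is
trivial on a fiber of an abelian scheme over a stratum of $I\times_HX$. This is a
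closed condition, so the rigid isomorphisms form a constructible subset of $I$.

Let $\phi\colon(F,L)\to(F',L')$ be numerical and put $L_1=\phi^*L'$. For
$b\in B$ we have $b\circ o_x=o_x\circ\tau_b$, where $\tau_b$ is translation by
$b$. Therefore
\[
\rho_F(b^*L_1\otimes L^{-1})=
\big(\tau_b^*o_x^*L_1\otimes o_x^*L_1^{-1}\big)\otimes\rho_F(L_1\otimes L^{-1}).
\]
As $o_x^*L_1$ is ample, the first factor defines an isogeny $B\to\Pic^0(B)$.
Thus $\phi\circ b$ is rigid for a non-empty finite set of $b$. Each fiber of $I$
is of finite type, so it is a finite union of cosets $\phi\circ B$.
\end{proof}

\subsection{The parameter space}
Call $s,t\in H$ \emph{equivalent} if $(s,t)$ is in the image of $I$. This is a
constructible equivalence relation.

\begin{lemma}\label{lem:slice}
Some constructible subset $T\subset H$ meets every equivalence class in a
non-empty finite set.
\end{lemma}

\begin{proof}
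Cutting $H$ into affine pieces, we identify it with a constructible subset of an
affine space. Let $x$ be a coordinate and let $T'\subset H$ be a constructible
subset meeting every class $\xi$. The sets $x(\xi\cap T')\subset\bC$ are the
fibers of a constructible subset of $H\times\bA^1$. So there is $k$ such that
each of them is finite or omits at most $k$ points.

If $x(\xi\cap T')$ contains one of $0,1,\dots,k$, keep only those points of
$\xi\cap T'$ where $x$ takes the least such value. Otherwise $x(\xi\cap T')$ is
finite, and we keep all of $\xi\cap T'$. The points kept form a constructible
set. It meets every class in a non-empty set on which $x$ takes finitely many
values. Start with $T'=H$ and do this for each coordinate in turn.
\end{proof}

\begin{notation}\label{not:T}
We write $T$ as a disjoint union of finitely many affine locally closed
subvarieties of $H$, and embed this disjoint union as a closed subscheme of some
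$\bA^l$. Let $R\subset I$ be the set of rigid isomorphisms $X_s\to X_t$ with
$t\in T$. By Lemmas~\ref{lem:rigid} and~\ref{lem:slice}, $R$ is constructible and
the source map $R\to H$ is surjective with finite fibers. Let $e_0$ bound their
cardinality.
\end{notation}

\subsection{Variation}
Recall that the variation of a family is the least transcendence degree over
$\bC$ of an algebraically closed field over which the geometric generic fiber is
defined up to birational equivalence.

\begin{lemma}\label{lem:var}
For every subvariety $Z\subset T$ we have $\Var(X_Z\to Z)=\dim Z$.
\end{lemma}

\begin{proof}
Suppose not. Spreading out the definition, we find uncountably many $z\in Z$ for
which $X_z$ is birational to one fixed fiber $F$. A birational map between
projective manifolds with nef canonical bundle is an isomorphism in codimension
one \cite[Thm.~3.52]{KM98}. It therefore identifies their Picard groups, the
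spaces of sections of corresponding line bundles, and the groups $H^2(-,\bZ)$.

Since $H^2(F,\bZ)$ is countable, infinitely many of the classes $c_1(A|_{X_z})$
have the same image in it. For two such points $z,z'$, the transform of
$A|_{X_{z'}}$ on $X_z$ is numerically equivalent to $A|_{X_z}$, and so is ample.
Taking $\operatorname{Proj}$ of its section ring shows that
$X_z\dashrightarrow X_{z'}$ is an isomorphism, and it is numerical. Thus
infinitely many points of $T$ are equivalent, a contradiction.
\end{proof}

\section{Heights and geometric consequences}\label{sec:heights}

\begin{notation}
Fix a smooth projective compactification $\Vb$ of $V$ and a very ample line
bundle $\cO(1)$ on it, with which we measure degrees of divisors. Let
$K=\bC(V)$. A \emph{model} of a finite extension $K'/K$ is a smooth projective
variety $V'$ with function field $K'$ such that the induced map
$\pi\colon V'\to\Vb$ is a morphism. The \emph{height} of $y\in K'$ is
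\[
\hgt(y)=\frac{\deg\pi_*(\text{polar divisor of }y)}{[K':K]} .
\]
\end{notation}

This is the usual Weil height on $\Kb$. It is independent of $K'$ and $V'$, is
Galois invariant, and vanishes on $\bC$. We have $\hgt(1/y)=\hgt(y)$, and both
$\hgt(y+z)$ and $\hgt(yz)$ are at most $\hgt(y)+\hgt(z)$. Comparing pole orders,
we see that a root of a monic polynomial has height at most the sum of the
heights of the coefficients.

\begin{definition}
Let $Q$ be a scheme of finite type over $\bC$. Partition it into finitely many
affine locally closed subschemes and embed these in affine spaces. A subset of
$Q(\Kb)$ has \emph{bounded height} if the heights of the coordinates of its
points are bounded.
\end{definition}

The next lemma, applied to the diagonal, shows that the choices do not matter.
Applied to a graph, it shows that morphisms preserve bounded height.

\begin{lemma}\label{lem:finite}
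Let $\Gamma\subset Q\times Q'$ be constructible, with finite fibers over $Q$. If
$\Sigma\subset Q(\Kb)$ has bounded height, then so does the set of
$y\in Q'(\Kb)$ with $(x,y)\in\Gamma(\Kb)$ for some $x\in\Sigma$.
\end{lemma}

\begin{proof}
Passing to pieces and projecting to a coordinate, we may assume that $Q$ is
affine, $Q'=\bA^1$, and $\Gamma=\{p_1=\dots=p_k=0,\ q\neq0\}$. Let
$(x,y)\in\Gamma(\Kb)$. The fiber over $x$ is finite, so some polynomial
$p_i(x,\cdot)$ is non-zero. Its coefficients have bounded height, and $y$ is one
of its roots.
\end{proof}

\begin{lemma}[Northcott property]\label{lem:north}
Let $\Sigma\subset Q(K)$ have bounded height. There are a scheme $W$ of finite
type, an open subset $\Omega\subset W\times V$ and a morphism $\Omega\to Q$ such
that every point of $\Sigma$ is the restriction of $\Omega_w\to Q$ to the generic
point, for some closed point $w\in W$.
\end{lemma}

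\begin{proof}
We may assume that $Q$ is closed in $\bA^k$. Fix a finite linear projection
$p\colon\Vb\to\bP^d$. An effective divisor $D$ of degree $c$ satisfies
$D\leq p^*p_*D\in|\cO(c)|$. Apply this to the sum of the polar divisors of the
coordinates. For one fixed $c$, every point of $\Sigma$ then has the form
$(s_1/s_0,\dots,s_k/s_0)$ with $s_i\in H^0(\Vb,\cO(c))$. Take for $W$ the
locally closed set of tuples $(s_0,\dots,s_k)$ with $s_0\neq0$ that satisfy the
homogenized equations of $Q$, and let $\Omega$ be the locus $s_0(v)\neq0$.
\end{proof}

\begin{lemma}[Hermite property]\label{lem:hermite}
Let $K'/K$ be a finite extension whose reduced branch divisor in $\Vb$ has
degree at most $c$. Then $K'=K(\theta)$ for some $\theta$ with
$\hgt(\theta)\leq c+\deg\omega_{\Vb}(d+1)$.
\end{lemma}

\begin{proof}
Let $\pi\colon V'\to\Vb$ be a model and put
$M=\omega_{V'}\otimes\pi^*\cO(d+1)$. We have
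$H^i(\Vb,\pi_*\omega_{V'}\otimes\cO(j))=0$ for $i,j>0$
\cite[Thm.~2.1]{Kol86}. So $\pi_*M$ is globally generated, by
Castelnuovo--Mumford regularity. Fix $0\neq s_0\in H^0(V',M)$. The quotients
$s/s_0$ with $s\in H^0(V',M)$ then span $K'$ over $K$. There are only finitely
many intermediate fields, so a general $\theta=s/s_0$ generates $K'$.

The polar divisor of $\theta$ is at most the divisor of $s_0$. The push-forward
of the ramification divisor of $\pi$ has degree at most $c\,[K':K]$. The bound
now follows from the Hurwitz formula.
\end{proof}

\section{Bounding heights on the parameter space}\label{sec:bound}

We use the following three theorems.

\begin{fact}[{Weak semistable reduction, \cite[Thm.~0.3, \S6]{AK00}}]
\label{fact:AK}
Let $\overline X\to\overline Z$ be a surjective morphism of projective varieties
with geometrically integral generic fiber. There are a generically finite
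surjection $\sigma\colon S\to\overline Z$ from a smooth projective variety, and a
flat projective Gorenstein morphism $g\colon Y\to S$, birational over $S$ to the
main component of $\overline X\times_{\overline Z}S$, with the following
properties. The variety $Y$ has canonical singularities. So does $Y\times_SC$,
for every morphism from a smooth curve $C$ whose image meets a certain dense
open subset of $S$.
\end{fact}

This formulation is part of the statement that $g$ is \emph{mild} in the sense of
\cite{Vie10}. Recall that rational Gorenstein singularities are canonical. A
semistable family over a curve is also mild, so its pullback to any finite cover
by a smooth curve has canonical singularities.

\begin{fact}[{\cite[Thm.~1.1]{Kaw85}}]\label{fact:Kaw}
Let $g\colon Y\to S$ be a surjective morphism of smooth projective varieties with
connected fibers. Assume that the geometric generic fiber has a good minimal
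model and that $\Var(g)=\dim S$. Then $\det g_*\omega_{Y/S}^m$ is big for some
$m>0$.
\end{fact}

\begin{fact}[{Arakelov inequality, \cite[Thm.~0.3]{MVZ06}}]\label{fact:Ar}
Let $f\colon Y\to C$ be a semistable family of $n$-folds over a smooth
projective curve, smooth outside a finite set $\Delta\subset C$ with at least two
points. Then for every $m\geq1$,
\[
\deg f_*\omega_{Y/C}^m\leq
\tfrac{nm}{2}\cdot\rank(f_*\omega_{Y/C}^m)\cdot\deg\omega_C(\Delta).
\]
\end{fact}

\begin{proposition}\label{prop:height}
The set of $t\in T(\Kb)$ such that $X_t\simeq U_{\Kb}$ for some
$(U\to V,L)\in\fC$ has bounded height.
\end{proposition}

\begin{proof}
Let $Z\subset T$ be a closed subvariety of positive dimension. By Noetherian
induction, it suffices to bound the heights of those $t$ that lie in some dense
open subset $Z^0\subset Z$.

\smallskip\noindent\emph{Step 1: The choice of $Z^0$.}
Let $\overline Z\subset\bP^l$ be the closure of $Z$. Apply Fact~\ref{fact:AK} to
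the closure of $X_Z$ in $\bP^N\times\overline Z$, obtaining
$\sigma\colon S\to\overline Z$ and $g\colon Y\to S$. By Lemma~\ref{lem:var},
Fact~\ref{fact:Kaw} applies to a resolution of $Y$. As $Y$ is canonical, we get
$m$ such that $E=g_*\omega_{Y/S}^m$ has big determinant $\lambda$. Put
$r=\rank E$, and choose $k>0$ and a non-zero map $\sigma^*\cO(1)\to\lambda^k$.

Shrink the open subset of Fact~\ref{fact:AK} to a dense open subset
$S^0\subset\sigma^{-1}(Z)$ over which this map is an isomorphism, $E$ is locally
free and compatible with base change, and the birational map
$Y\dashrightarrow X\times_ZS^0$ is birational on every fiber. Let $Z^0$ be a
dense open subset of $Z$ contained in $\sigma(S^0)$.

\smallskip\noindent\emph{Step 2: Restriction to curves.}
Let $s\colon C'\to S$ be a morphism from a smooth projective curve whose image
meets $S^0$. Let $g'\colon Y'\to C'$ be the pullback of $g$, and put
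$E'=g'_*\omega_{Y'/C'}^m$. We claim that
\begin{equation}\label{eq:curve}
\deg s^*\sigma^*\cO(1)\leq k\deg s^*\lambda\leq k\deg E' .
\end{equation}
The first inequality follows from the choice of $S^0$. For the second, let
$g^r\colon Y^r\to S$ be the $r$-fold fiber product. The sheaf $E$ is locally free
outside a subset of codimension at least two. There, antisymmetrization
$\lambda\to E^{\otimes r}$ gives a section of
$\omega_{Y^r/S}^m\otimes(g^r)^*\lambda^{-1}$. This section extends to $Y^r$,
because $Y^r$ is Cohen--Macaulay and flat over $S$.

Pull the section back along $s$. By the K\"unneth formula we obtain a map
$s^*\lambda\to(E')^{\otimes r}$. Over $s^{-1}(S^0)$ it is an isomorphism onto the
direct summand $\det E'$ of alternating tensors. So it is an injection
$s^*\lambda\to\det E'$, which proves \eqref{eq:curve}.

\smallskip\noindent\emph{Step 3: The bound.}
Let $t\in Z^0(\Kb)$ satisfy $X_t\simeq U_{\Kb}$, and lift it to
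$s\in S^0(\Kb)$. Choose a finite extension of $K$ over which $s$ and the
isomorphism are defined, and a model $\pi\colon V'\to\Vb$ on which $s$ is a
morphism to $S$. Let $C\subset\Vb$ be the intersection of $d-1$ general members
of $|\cO(1)|$. By Bertini's theorem $C'=\pi^{-1}(C)$ is a smooth connected curve.
Its image meets $S^0$, and $Y'$ is birational over $C'$ to the pullback of $U$.

The polar divisor of a coordinate $y$ of $t$ is at most the pullback to $V'$ of
the hyperplane at infinity of $\bP^l$. So \eqref{eq:curve} gives
\[
\hgt(y)\leq k\cdot\frac{\deg E'}{\deg(C'/C)} .
\]
By flat base change, the right-hand side does not change when $C'$ is replaced by
a finite cover.

Let $\Delta\subset C$ consist of $C\setminus V$ and two further points. The
number $\deg\omega_C(\Delta)$ depends only on $V\subset\Vb$ and $\cO(1)$. As
$\#\Delta\geq2$, for every $j>0$ there is a cover $C_1\to C$ which is \'etale
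outside $\Delta$ and has all ramification indices over $\Delta$ equal to $j$.
For suitable $j$, the pullback of $U$ has a semistable model
$f_1\colon U_1\to C_1$, smooth outside the reduced preimage $\Delta_1$ of
$\Delta$ \cite{KKMS}. Note that $\omega_{C_1}(\Delta_1)$ is the pullback of
$\omega_C(\Delta)$.

We may assume that $C'\to C$ factors through $C_1$. Then $Y'$ and
$U_1\times_{C_1}C'$ are birational over $C'$, and both have canonical
singularities. Hence $E'$ is the pullback of $f_{1*}\omega_{U_1/C_1}^m$.
Fact~\ref{fact:Ar} now gives
\[
\hgt(y)\leq\tfrac12\,knmr\cdot\deg\omega_C(\Delta),
\]
and this bound is independent of $U$ and $t$.
\end{proof}

\section{Boundedness for families: Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Descent of the generic fiber}
We need the following classical result.

\begin{fact}[{Matsusaka--Mumford, \cite[Thm.~2]{MM64}}]\label{fact:MM}
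Let $Y_1,Y_2$ be smooth projective schemes over a discrete valuation ring, with
geometrically connected, non-ruled fibers and relatively ample line bundles
$L_1,L_2$. Every isomorphism $\phi$ of the generic fibers with
$\phi^*L_2\equiv L_1$ extends to an isomorphism $Y_1\to Y_2$.
\end{fact}

For $e\geq1$, let $\bP_e$ be the projective space of forms of degree $e$ in
variables $u_{\alpha\beta}$, where $0\leq\alpha\leq N$ and $0\leq\beta<e$. Let
$Q_e$ be the Hilbert scheme of smooth connected subvarieties of $\bP_e$ with
Hilbert polynomial $h(ex)$.

\begin{proposition}\label{prop:descent}
For each $(U\to V,L)\in\fC$ one can choose $e\leq e_0$ and a $K$-embedding
$\iota\colon U_K\to(\bP_e)_K$ so that the following hold.
\begin{enumerate}
\item Over $\Kb$, the line bundle $\iota^*\cO(1)\otimes L^{-e}$ lies in
$\ker\rho_{U_{\Kb}}$. In particular $\iota^*\cO(1)\equiv L^e$.
\item For each $e$, the resulting points $[\iota(U_K)]\in Q_e(K)$ form a set of
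bounded height.
\end{enumerate}
\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded independently of $(U,L)$. Consider the
pairs $(t,\phi)$, where $t\in T(\Kb)$ and $\phi\colon(U_{\Kb},L)\to(X_t,A)$ is
rigid. By Notation~\ref{not:T} there is at least one such pair and there are at
most $e_0$. The group $\Gal(\Kb/K)$ permutes them. Let
$(t_1,\phi_1),\dots,(t_e,\phi_e)$ be one orbit. The stabilizer of
$(t_1,\phi_1)$ corresponds to an extension $K'/K$ of degree $e$. Let $K''$ be its
Galois closure.

\smallskip\noindent\emph{Step 1: The branch divisor of $K'/K$ has bounded
degree.}
Consider the coordinates of the $t_j$ and the inverses of their non-zero pairwise
differences. These are boundedly many elements of $K''$, and they have bounded
height by Proposition~\ref{prop:height}. Since $[K'':K]\leq e_0!$, the
push-forwards to $\Vb$ of their polar divisors have bounded degree. It suffices to
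show that $K'/K$ is unramified along every prime divisor $P$ which meets $V$ and
does not occur in these push-forwards.

Let $\Lambda\subset K''$ be any valuation ring over $P$, and let $\gamma$ be in
its inertia group. Then $t_1$ and $\gamma t_1$ are points of $T(\Lambda)$ with
the same reduction. The non-zero differences of their coordinates are units, so
$\gamma t_1=t_1$. Let $X_\Lambda$ be the pullback of $X$ by $t_1$. By
Fact~\ref{fact:MM}, $\phi_1$ extends to an isomorphism $U_\Lambda\to X_\Lambda$.
Its conjugate ${}^\gamma\phi_1$ has the same reduction, because $\gamma$ acts
trivially on the residue field. Thus
$\psi={}^\gamma\phi_1\circ\phi_1^{-1}$ is a $\Lambda$-automorphism of
$X_\Lambda$ which is the identity on the closed fiber. On the generic fiber it is
rigid, so it has finite order.

The local ring of $X_\Lambda$ at the generic point of the closed fiber is
therefore a sum of eigenspaces of $\psi$, with eigenvalues in $\bC$. An
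eigenvector becomes a unit after division by a power of a uniformizer of
$\Lambda$. Reducing this unit, we see that the eigenvalue is $1$. Hence $\psi$ is
the identity and $\gamma$ fixes $(t_1,\phi_1)$. So all inertia groups over $P$
fix $K'$, as required.

\smallskip\noindent\emph{Step 2: The embedding.}
By Lemma~\ref{lem:hermite}, $K'=K(\theta_1)$ with $\theta_1$ of bounded height.
Let $\theta_j$ be the conjugate of $\theta_1$ that corresponds to
$(t_j,\phi_j)$. Define
\[
\nu_\theta\colon(\bP^N)^e\longrightarrow\bP_e,\qquad
(x_1,\dots,x_e)\longmapsto
\prod_{j=1}^e\Big(\sum_{\alpha,\beta}
x_{j\alpha}\,\theta_j^{\beta}\,u_{\alpha\beta}\Big).
\]
The $\theta_j$ are distinct, so by the Vandermonde determinant the linear forms
$v_{j\alpha}=\sum_\beta\theta_j^\beta u_{\alpha\beta}$ are independent. In these
variables the product is $\prod_j\sum_\alpha x_{j\alpha}v_{j\alpha}$. Thus
$\nu_\theta$ is the Segre embedding followed by a linear embedding.

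Put $\iota=\nu_\theta\circ(\phi_1,\dots,\phi_e)$. This is a closed embedding of
$U_{\Kb}$. The Galois group only permutes the factors of the product, so $\iota$
is defined over $K$. We have $\iota^*\cO(1)=\bigotimes_j\phi_j^*A$, which gives
(1).

\smallskip\noindent\emph{Step 3: Its height.}
The isomorphisms $\psi_j=\phi_j\circ\phi_1^{-1}$ are points of $R(\Kb)$ with
source $t_1$. Since $R\to H$ has finite fibers, they have bounded height by
Lemma~\ref{lem:finite}. The image of $\iota$ is the image of $X_{t_1}$ under
$\nu_\theta\circ(\psi_1,\dots,\psi_e)$. Forming this image defines a morphism to
$Q_e$ from a fixed scheme of finite type, namely the scheme parametrizing $e$
points of $I$ with a common source together with $e$ distinct points of $\bA^1$.
Lemma~\ref{lem:finite} now gives (2).
\end{proof}

\subsection{Recovering a family from its generic fiber}

\begin{lemma}\label{lem:recover}
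Let $(f\colon U\to V,L)\in\fC$. Let $g\colon Y\to V$ be a projective morphism
from a smooth variety with $Y_K=U_K$. Let $D$ be an effective divisor on $U_K$
with $\cO(D)\equiv L^e$, $e\geq1$, and let $D_U$, $D_Y$ be its closures. Suppose
that $m\geq e\delta$ and that $D_Y$ has multiplicity at most $m$ at every point.
Put
\[
E=\big(g_*\omega_{Y/V}^m(D_Y)\big)^{**}.
\]
Then $U$ is $V$-isomorphic to the closure of the image of the natural map
$Y\dashrightarrow\bP_V(E)$, and $\cO(1)$ restricts to $\omega_{U/V}^m(D_U)$.
\end{lemma}

\begin{proof}
On a fiber $F$ of $f$, the line bundle $\omega_{U/V}^m(D_U)$ has the form
$\omega_F\otimes L_0^{n+2}\otimes M$ with $M$ nef. By Kodaira vanishing it has no
higher cohomology. For the same reason $\omega_F\otimes L_0^{n+1}\otimes M$ is
$0$-regular with respect to $L_0$, hence globally generated. So
$\omega_{U/V}^m(D_U)$ is very ample on $F$. Therefore
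$E_U=f_*\omega_{U/V}^m(D_U)$ is locally free and $U$ embeds in $\bP_V(E_U)$. As
$U$ is the closure of its generic fiber, it remains to prove that $E_U=E$ as
subsheaves of their common generic stalk.

Both sheaves are reflexive, so we may remove from $V$ a closed subset of
codimension at least two. The fibers of $f$ are irreducible and every component
of $D_U$ dominates $V$. We may therefore assume that $D_U$ contains no fiber. On
each fiber it then cuts a divisor of degree $e\delta$ with respect to the very
ample bundle $L$. Hence $D_U$ also has multiplicity at most $m$ at every point.

A smooth variety with an effective $\bQ$-divisor of multiplicity at most $1$
everywhere is a canonical pair. Indeed, every exceptional divisor is reached by
repeatedly blowing up its center \cite[Lem.~2.45]{KM98}. Over the generic point
of the center, each such blow-up has discrepancy
$\operatorname{codim}-1-\operatorname{mult}\geq0$, and the strict transform again
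has multiplicities at most $1$.

Thus $(U,\frac1mD_U)$ and $(Y,\frac1mD_Y)$ are canonical. Take a common
resolution $\widetilde Y$ which is an isomorphism on the generic fiber, and let
$\widetilde D$ be the closure of $D$ in it. Then
$\omega_{\widetilde Y/V}^m(\widetilde D)$ is the pullback of
$\omega_{U/V}^m(D_U)$ twisted by an effective exceptional divisor, and the same
holds with $Y$ in place of $U$. So all three sheaves have the same direct image
on $V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix $e\leq e_0$ and consider the members of $\fC$ to which
Proposition~\ref{prop:descent} assigns this $e$. Apply Lemma~\ref{lem:north} to
their points in $Q_e(K)$, and pull back the universal family. We obtain a scheme
$W$ of finite type, an open subset $\Omega\subset W\times V$, and a smooth
projective family $\cX\subset\bP_e\times\Omega$ with connected fibers. Each
$\iota(U_K)$ is the generic fiber of some $\cX_w\to\Omega_w$. Let
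$\Sigma\subset W$ be the set of closed points $w$ arising in this way.

We argue by Noetherian induction on $W$. We may thus assume that $W$ is a smooth
affine variety in which $\Sigma$ is dense, and we are free to replace $W$ by a
dense open subset.

Resolve the closure of $\cX$ in $\bP_e\times W\times V$ without changing $\cX$.
This gives a smooth variety $\cY$ and a projective morphism
$g\colon\cY\to W\times V$ with connected fibers. Let $\cD\subset\cY$ be the
closure of a hyperplane section of the generic fiber of $g$. After shrinking $W$,
the morphism $\cY\to W$ is smooth with irreducible fibers, and each $\cD_w$ is a
divisor on $\cY_w$ whose components dominate $V$ and whose generic fiber is a
hyperplane section. The multiplicities of the $\cD_w$ are bounded, by upper
semicontinuity on $\cY$. Choose a bound $m\geq e\delta$ for them and put
\[
\cE=\big(g_*\omega_{\cY/W\times V}^m(\cD)\big)^{**}.
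\]
Let $\cU\subset\bP(\cE)$ be the closure of the image of
$\cY\dashrightarrow\bP(\cE)$.

By generic flatness over $W$, we may shrink $W$ so that the direct image, the
double dual and the closure of the image all commute with restriction to each
$\{w\}\times V$, and so that $\cU$ is flat over $W$. If $w\in\Sigma$ arises from
$(U,L)$, then Lemma~\ref{lem:recover} gives
\[
\cU_w\simeq_VU,\qquad \cO(1)|_{\cU_w}\simeq\omega_{U/V}^m(D_U).
\]

The non-smooth locus of $\cU\to W\times V$ has constructible image in $W$. By the
fiberwise criterion for smoothness, this image misses the dense set $\Sigma$. So
after shrinking $W$ once more, $\cU\to W\times V$ is smooth. The line bundle
$\cN_e=\cO(1)\otimes\omega_{\cU/W\times V}^{-m}$ restricts on $U$ to $\cO(D_U)$.
On the generic fiber this is $\iota^*\cO(1)$, so it is numerically equivalent to
$L^e$ on every fiber.

Finally, take the disjoint union of the finitely many families produced by the
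induction, for all $e\leq e_0$, with the line bundles $\cN=\cN_e^{\,e_0!/e}$. The
theorem holds with $a$ equal to $e_0!$ times the exponent chosen in
Set-up~\ref{setup}. \qed

\section{Appendix: Bounding the polarizations}

\subsection{Proof of Theorem~\ref{thm:pol}(1)}
Let $p\colon S\to C$ be a Kodaira fibration, that is, a non-isotrivial smooth
family of curves of genus $\gamma\geq2$ over a smooth projective curve of genus
$g\geq2$ \cite{Kod67}. Put $U=S\times C$ and $f=p\circ\mathrm{pr}_1$. The fibers
$S_v\times C$ of $f$ are canonically polarized. The sheaf
$f_*\omega_{U/C}=p_*\omega_{S/C}\otimes H^0(C,\omega_C)$ has positive degree, so
$f$ is not birationally isotrivial.

Let $\Delta\subset C\times C$ be the diagonal, fix $c\in C$, and put
\[
M=(p\times\mathrm{id})^*\cO(\Delta-C\times\{c\}),\qquad
L_k=\omega_{U/C}\otimes M^k\quad(k\geq0).
\]
As $M$ is numerically trivial on the fibers of $f$, the $L_k$ are polarizations
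with the same $\overline h$. Since $(\Delta-C\times\{c\})^2=-2g$, we have
\[
c_1\big(L_k\otimes\omega_{U/C}^{-1}\big)^2\cdot c_1(\omega_{U/C})
=-2g(2\gamma-2)k^2 .
\]
This number does not change when $L_k$ is twisted by a line bundle from the base,
again because $M$ is numerically trivial on the fibers.

Suppose that each $(U,L_k)$ occurs at a point $w_k$ of a family as in
Definition~\ref{def:pol}. The $w_k$ are distinct, so infinitely many of them are
dense in a subvariety $W_1\subset W$ of positive dimension. By constructibility,
after shrinking $W_1$ the family is smooth and proper over $W_1\times C$. The
intersection number above is then constant on $W_1$, a contradiction. \qed

\smallskip
The same argument applies to the powers $L_k^a$ for any fixed $a>0$, with
$\omega_{U/C}^{-a}$ in place of $\omega_{U/C}^{-1}$. The step of \cite{AT24} that
conflicts with this example is Lemma~3.16. There the fiber product of
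$W\times V$ and $\overline H$ over $\overline M$ is treated as a product
$W_{\overline H}\times V$, which it need not be.

\subsection{Proof of Theorem~\ref{thm:pol}(2)}
The proof of Lemma~\ref{lem:rigid} shows that $\rho_F$ is surjective. So
$\ker\rho_F$ is finite when $\dim\Aut^0(F)=h^1(F,\cO_F)$. As in that lemma, the
kernels are the fibers of a constructible subset of the finite type scheme
$\Pic^\tau_{X/H}$. Hence the finite ones have bounded order.

Take $(\cU,\cN,a)$ as constructed above. By Proposition~\ref{prop:descent}(1),
$\cN_w\otimes L^{-a}$ lies in $\ker\rho$ on $U_{\Kb}$. After replacing $\cN$ by a
fixed power and changing $a$ accordingly, it is trivial on $U_K$, and so is a
pullback from $V$. The group $\Pic(V)/a\Pic(V)\subset H^2(V,\mu_a)$ is finite.
Take a copy of $W$ for each of its elements, twisting $\cN$ by a representative.
After twisting $L$ by a line bundle from $V$, we then have $\cN_w\simeq L^a$. It
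remains to bound the $a$-th roots of the line bundles $\cN_w$.

Let $q\colon\cU\to W$ be the projection. After stratifying $W$, the \'etale
sheaves $R^iq_*\mu_a$, $i\leq2$, are finite locally constant and commute with
base change \cite[Th.~finitude, Thm.~1.9]{Del77}. Suppose that $\cN_w$ has an
$a$-th root, that is, its Kummer class in $H^2(\cU_w,\mu_a)$ vanishes. Then the
Kummer class of $\cN$ vanishes over a connected \'etale neighborhood $W'$ of $w$.
So $\cN$ has an $a$-th root $\mathcal L$ on $\cU_{W'}$.

Refining $W'$, we may assume that every class in the finite group
$H^1(\cU_w,\mu_a)$ extends to $\cU_{W'}$. By local constancy, these finitely many
extensions restrict onto $H^1(\cU_{w'},\mu_a)$ for every $w'\in W'$. This group
surjects onto the $a$-torsion of $\Pic(\cU_{w'})$. Thus finitely many twists of
$\mathcal L$ restrict to all $a$-th roots of all the $\cN_{w'}$. As $W$ is
Noetherian, finitely many such $W'$ cover the set of points $w$ in question. The
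disjoint union of the resulting families is as required in
Definition~\ref{def:pol}. \qed

\end{document}
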